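\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\SD}{\mathcal S_D}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathcal B}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{Lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Braiding of the eigenvalues of generic\\ non-selfadjoint Zakharov-Shabat operators}
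\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kappeler, Lohrmann, and Topalov proved that the standard potentials of the Zakharov-Shabat operator of the focusing NLS equation on the circle form a path connected set. We show that the smaller set on which \emph{all} periodic and Dirichlet eigenvalues are simple is path connected too, and we compute the fundamental group of the set of standard potentials. A loop of standard potentials is contractible if and only if its periodic eigenvalues trace the trivial braid. The braids that occur form an explicit subgroup of the infinite braid group, with abelianization $\Z^2$. The results hold in every Sobolev class $H^N$, $N\ge0$.
\end{abstract}

\section{Introduction}

Let $L(\varphi)$, $\varphi\in P$, be a family of operators with discrete spectrum, and let $P'\subseteq P$ be the set where the spectrum is simple. Since von Neumann and Wigner \cite{NW} one expects $P\setminus P'$ to have codimension two. Then $P'$ should be connected, but it may contain non-contractible loops. If the operators are not selfadjoint, the eigenvalues trace a braid in $\C$ along such a loop. One would like to know which braids occur, and whether the braid is the only obstruction to contracting the loop.

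We study these questions for the Zakharov-Shabat (ZS) operators
\[
L(\varphi)=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix}
\]
of the focusing NLS equation. Our notation is that of \cite{KLT}. For $N\in\Z_{\ge0}$ let $H^N_c=H^N(\R/\Z,\C)^2$ and
\[
iH^N_r=\{\varphi\in H^N_c\,|\,\varphi_2=-\overline{\varphi_1}\},
\]
and write $L^2_c$, $iL^2_r$ if $N=0$. The \emph{periodic} eigenvalues are those for the boundary conditions $f(1)=\pm f(0)$. The \emph{Dirichlet} eigenvalues are those for $f_1(0)=f_2(0)$, $f_1(1)=f_2(1)$. Multiplicities are always algebraic. The following lemma is taken from \cite{KLT}.

\begin{Lm}[Counting Lemma]\label{counting}
Locally uniformly in $\varphi\in L^2_c$ and for all large $R$, the periodic spectrum consists of two eigenvalues in each disk $D_n=\{|\lambda-n\pi|<\pi/4\}$, $|n|>R$, and of $4R+2$ eigenvalues in $B_R=\{|\lambda|<R\pi+\pi/4\}$. For $\varphi\in iL^2_r$ it is symmetric with respect to $\R$, and real eigenvalues have even multiplicity.
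\end{Lm}

A potential in $iL^2_r$ is \emph{standard} if its real periodic eigenvalues are double and its non-real ones are simple. Let $\Sp$ be the set of standard potentials, $\TT\subseteq\Sp$ the set of potentials all of whose periodic eigenvalues are simple, and $\SD\subseteq iL^2_r$ the set of those with simple Dirichlet spectrum.

The main theorem of Kappeler, Lohrmann, and Topalov \cite{KLT} says that $\Sp\cap iH^N_r$ is path connected. They also show that $\Sp$ and $\SD$ are open and dense in each $iH^N_r$, and that two elements of $\TT$ can be joined by a path along which the eigenvalues in a large disk stay simple. Kappeler and Topalov showed that $\TT$ is residual, and used the result of \cite{KLT} to construct Birkhoff coordinates near the isospectral tori in $\TT$, see \cite{KT}. Our first result keeps all eigenvalues simple at once.

\begin{thm}\label{thm1}
Let $N\in\Z_{\ge0}$ and $\zeta\in iH^N_r$. For all $\xi$ in a residual subset of $iH^N_r$,
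\[
\zeta+t\xi\in\TT\cap\SD\qquad\forall\,t\in\R\setminus\{0\}.
\]
Any path in $iH^N_r$ can be uniformly approximated by polygonal paths with the same end points, all of whose other points lie in $\TT\cap\SD$. In particular, the intersections of $\TT$, $\SD$, and $\TT\cap\SD$ with any connected open subset of $iH^N_r$ are path connected.
\end{thm}

To state the main result, let $\Br_R$ be the braid group of the points $n\pi$, $|n|\le R$, in $\C$, and let $\Br=\bigcup_R\Br_R$. Loops are multiplied from left to right. For $i<j$ let $a_{ij}\in\Br$ be the counterclockwise half twist along the semicircle joining $i\pi$ and $j\pi$ in the \emph{lower} half plane. These are the band generators of Birman, Ko, and Lee \cite{BKL}. They satisfy
\begin{align}
a_{ij}a_{kl}&=a_{kl}a_{ij}&&\text{if }(k-i)(k-j)(l-i)(l-j)>0,\label{rel1}\\
a_{ij}a_{jk}&=a_{jk}a_{ik}=a_{ik}a_{ij}&&\text{if }i<j<k.\label{rel2}
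\end{align}
The periodic eigenvalues of $\varphi\in\Sp$ in the closed upper half plane, with the real ones counted once, are distinct and depend continuously on $\varphi$. For $\varphi=0$ they are the points $n\pi$. By the Counting Lemma, following them along loops defines a homomorphism
\[
\beta:\pi_1(\Sp\cap iH^N_r,0)\to\Br .
\]

\begin{thm}\label{thm2}
For any $N\in\Z_{\ge0}$ the homomorphism $\beta$ is injective. Its image is the group $G$ generated by the $a_{ij}$ with $i\equiv j\pmod 2$. The relations \eqref{rel1} and \eqref{rel2} among these generators form a presentation of $G$.
\end{thm}

\begin{cor}\label{cor}
For any $N\in\Z_{\ge0}$ one has $H_1(\Sp\cap iH^N_r,\Z)\cong\Z^2$. Every braid in $G$ is traced along some loop in $\TT\cap\SD\cap iH^N_r$ based near $0$. No periodic eigenvalue can be chosen as a continuous function on $\TT\cap iH^N_r$.
\end{cor}

\begin{rem}
Thus ``path connected'' cannot be improved to ``simply connected'', either in \cite{KLT} or for $\TT$. We do not determine the higher homotopy groups of $\Sp$, nor the kernel of $\pi_1(\TT)\to G$.
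\end{rem}

Theorem \ref{thm1} is proved in Section \ref{s3}, by showing that transversality can fail only on a $\sigma$-compact set of potentials. For Theorem \ref{thm2}, proved in Section \ref{s4}, we push loops into a space of finite gap potentials. This space fibers over a space of discriminants, which we cover by products of spaces of polynomials indexed by noncrossing partitions. Appendix A contains the required statement on braid groups.

Several tools come from earlier work. The description of finite gap potentials by matrix polynomials is classical, see e.g.\ \cite{Pr}. Closing gaps by means of perturbed Fourier coefficients is a known device, see \cite{DM,KK}. Describing periodic spectral data through the critical values of the discriminant goes back to Marchenko and Ostrovskii \cite{MO}, and Grinevich and Schmidt \cite{GS} described the moduli space of periodic NLS spectral curves. For the relation between polynomials, noncrossing partitions, and band generators see \cite{DMc} and the references there. Subgroups such as $G\cap\Br_R$ were studied by Nordskova and Van den Bergh \cite{NV}. By a diagrammatic method, related to the one in Appendix A, they identify the group generated by the $a_{ij}$ with $|i|,|j|\le R$, $i\equiv j$, with the Hurwitz stabilizer of an alternating tuple $(x,y,x,\dots,x)$ of free generators. Together with Theorem \ref{thm2}, this gives a test for whether a given braid occurs.

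\section{Set-up}\label{s2}

\noindent{\it Fundamental solution:} We identify $\varphi\in iL^2_r$ with $q=i\varphi_1$ and put $\|\varphi\|=\|q\|_{L^2}$. The equation $L(\varphi)f=\lambda f$ reads
\[
f'=(\lambda J+U)f,\qquad J=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\quad U=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
Let $M(x,\lambda)$ be the fundamental solution with $M(0,\lambda)=I$, and set
\[
\grave M=M(1,\lambda)=\begin{pmatrix}\grave m_1&\grave m_2\\ \grave m_3&\grave m_4\end{pmatrix},\qquad \Delta=\tr\grave M,\qquad V=\grave M-\tfrac12\Delta I .
\]
A dot denotes $\partial_\lambda$. We use the following facts, see \cite{GK} and \cite[Sections 2, 3]{KLT}.

The matrix $M$ is analytic in $(\lambda,\varphi)\in\C\times L^2_c$ and has determinant one. The periodic and Dirichlet eigenvalues are, with multiplicities, the zeros of $\Delta^2-4$ and of $\chi_D=(\grave m_4+\grave m_3-\grave m_2-\grave m_1)/2i$. For $\varphi\in iL^2_r$ the norm $\|\varphi\|$ is determined by $\Delta$, and $M\in SU(2)$ for real $\lambda$. Hence $|\Delta|\le2$ on $\R$, and $V=0$ at each real periodic eigenvalue. If $H$ is formed from $h$ as $U$ is from $\varphi$, then
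\begin{equation}\label{var}
d_\varphi\grave M(h)=\grave MX_h,\qquad X_h(\lambda)=\int_0^1M^{-1}HM\,dx .
\end{equation}
Moreover:
\begin{itemize}
\item[(A1)] Given $\varepsilon>0$ and a compact $K\subseteq L^2_c$, there is $r\ge0$ so that $|\grave M-e^{\lambda J}|\le\varepsilon e^{|\im\lambda|}$ for $|\lambda|\ge r$ on a neighborhood of $K$. If $K=\{0\}$ one can take $r=0$.
\item[(A2)] On bounded subsets of $H^1_c$, $M=e^{\lambda xJ}+O(1/|\lambda|)$, uniformly for $0\le x\le1$ and $|\im\lambda|\le1$.
\item[(A3)] For $\nu_n\in D_n$ the sequence $(\grave m_2(\nu_n))_n$ is bounded in $\ell^2$, locally uniformly in $\varphi\in L^2_c$.
\end{itemize}

Put $\Lambda=(-\infty,-2]\cup[2,\infty)$. For large $|n|$, locally uniformly in $\varphi$,
\begin{equation}\label{strip}
\Delta(\lambda)\notin\Lambda\qquad\text{if }\re\lambda=(n+\tfrac12)\pi .
\end{equation}
Indeed, with $y=|\im\lambda|$ one has $2\cos\lambda=\pm2i\sinh y$ and $|\Delta-2\cos\lambda|\le e^y/2$. So $\Delta\in\Lambda$ would force both $e^y\ge4$ and $2\sinh y\le e^y/2$, which is impossible.

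By (A1) and Rouch\'e's theorem we can fix an open ball $\BB\subseteq iL^2_r$ centered at $0$ on which \eqref{strip} holds for all $n$, and on which $\Delta^2-4$ has two zeros and $\dot\Delta$ has one zero in each $D_n$, and there are no others. Then $\BB\subseteq\Sp$, and for $\varphi\in\BB$ all zeros of $\dot\Delta$ are real.

\medskip
\noindent{\it Finite gap potentials:} Let $\WW_d$ be the affine space of polynomials
\[
W=J\lambda^d+W_1\lambda^{d-1}+\dots+W_d,\qquad W_k\in su(2).
\]
Consider the equation
\begin{equation}\label{lax}
W'=[\lambda J+U,W]
\end{equation}
for $W(x)\in\WW_d$. Its coefficient of $\lambda^d$ says that $U$ is the off-diagonal part of $W_1$ (and $U=0$ if $d=0$). So \eqref{lax} is an autonomous polynomial ODE on $\WW_d$. It preserves $P=\det W$. The map $\det$ is proper on $\WW_d$, as $\det$ is a positive definite form on $su(2)$. Thus every $W=W(0)\in\WW_d$ determines a smooth potential $\varphi_W$ on $[0,1]$, and $\varphi_W$ depends continuously on $W$ in each $C^k([0,1])$.

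For large $|\lambda|$ put $S=W(x)/\sqrt P=J+O(1/\lambda)$, so that $S^2=-I$, and let
\[
C(x)=(I-SJ)/\sqrt{\det(I-SJ)}=I+C_1(x)/\lambda+\cdots .
\]
Then $SC=CJ$. As $W(x)=MW(0)M^{-1}$, the matrix $\Phi=C(x)^{-1}M(x)C(0)$ commutes with $J$. Hence
\[
\Phi'\Phi^{-1}=\lambda J+U+[J,C_1]+O(1/\lambda)
\]
is diagonal and traceless. Its constant term is off-diagonal and therefore vanishes. It follows that for the potential $\varphi_W$,
\begin{equation}\label{diag}
\grave M=C(1)e^{\vartheta J}C(0)^{-1},\qquad \vartheta=\lambda+O(1/\lambda)\ \text{ holomorphic for large }|\lambda|.
\end{equation}
We shall consider entire functions $\Delta$, real on $\R$, with the property
\begin{itemize}
\item[(F1)] for large $|\lambda|$, $\Delta=2\cos\theta$ with $\theta=\lambda+O(1/\lambda)$ holomorphic.
\end{itemize}

\begin{Lm}\label{fg}
Let $P$ be a real monic polynomial of degree $2d$ without real roots.

(i) Assume that the non-real periodic eigenvalues of $\varphi\in iL^2_r$ are the roots of $P$ and that the real ones are double. Then $\Delta$ satisfies (F1), and $V=fW$ for a unique $W\in\WW_d$ with $\det W=P$ and an entire function $f$. Moreover, $\varphi=\varphi_W$.

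(ii) Assume that $\Delta$ satisfies (F1), that $1-\Delta^2/4=Pf^2$ with $f$ entire, and that $W\in\WW_d$ has determinant $P$. Then $\varphi_W$ has discriminant $\Delta$, and $V=\pm fW$.
\end{Lm}

\begin{proof}
(i) Write $\det V=1-\Delta^2/4=Pf^2$, where $f$ is entire, real on $\R$, and has simple zeros at the real eigenvalues and no others. The matrix $V(x)=M(x)VM(x)^{-1}$ is the traceless part of the Floquet matrix of a translate of $\varphi$. It vanishes at the zeros of $f$, so $W(x)=V(x)/f$ is entire. By (A1), on the circles $|\lambda|=(k+\frac12)\pi$,
\[
V(x)=(J+o(1))\sin\lambda,\qquad \lambda^df=\pm(1+o(1))\sin\lambda .
\]
Hence $W(x)\in\WW_d$ for the right sign of $f$. It solves \eqref{lax}, so $\varphi=\varphi_{W(0)}$. As $W(1)=W(0)$, we have $C(1)=C(0)$, and \eqref{diag} gives $\Delta=2\cos\vartheta$.

(ii) Choose the sign of $f$ so that $f=\sin\theta/\sqrt P$ for large $|\lambda|$. The entire matrix function $\tilde M=\frac12\Delta I+fW$ has determinant one and equals $C(0)e^{\theta J}C(0)^{-1}$ for large $|\lambda|$. By \eqref{diag}, $\grave M\tilde M^{-1}\to I$ as $\lambda\to\infty$. Hence $\grave M=\tilde M$.
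\end{proof}

\noindent{\it Braids:} A partition $\sigma$ of $\{-R,\dots,R\}$ is \emph{admissible} if it is noncrossing and the elements of each block have the same parity. Let $\Br_\sigma$ be generated by the $a_{ij}$ with $i,j$ in the same block. It is the direct product of the braid groups of disjoint disks, one for each block. By \cite{BKL}, the band generators and the relations \eqref{rel1}, \eqref{rel2} present the braid group of a disk. Hence the relations \eqref{rel1}, \eqref{rel2} among the generators of $\Br_\sigma$ present $\Br_\sigma$.

An \emph{arc system} for a configuration of $2R+1$ points in $\C$ is a family of disjoint arcs, indexed by $|n|\le R$, which start at these points and are asymptotic to the half lines $n\pi+i\R_{\ge0}$. An isotopy from these half lines to the arcs determines a homotopy class of paths from the base configuration to the given one. Thus a path of configurations, with arc systems at both ends, determines an element of $\Br_R$. In particular, two arc systems $m,m'$ for the same configuration determine a braid $[m,m']$. It is trivial iff $m$ and $m'$ are isotopic, and $[m,m'][m',m'']=[m,m'']$.

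\section{Proof of Theorem \ref{thm1}}\label{s3}

Put $E=iH^N_r$, and let $\mathcal X$ be the set of $\varphi\in E$ which agree on $[0,1]$ with $\varphi_W$ for some $W\in\bigcup_d\WW_d$. As $E$ is a closed subspace of $H^N([0,1],\C)^2$, the set $\mathcal X$ is $\sigma$-compact in $E$.

The jet $(\grave M,\partial_\lambda\grave M)$ at $\lambda_0$ lies in the tangent bundle $TSU(2)$ if $\lambda_0\in\R$, and in $TSL_2(\C)$ otherwise. We regard both as real manifolds.

\begin{Lm}\label{subm}
For any $\lambda_0\in\C$, the map which sends $\varphi\in E$ to this jet is a submersion at each $\varphi\notin\mathcal X$.
\end{Lm}

\begin{proof}
By \eqref{var} we have to show that $h\mapsto(X_h(\lambda_0),\dot X_h(\lambda_0))$ maps $E$ onto $su(2)^2$, respectively $sl_2(\C)^2$. If it does not, its range is annihilated by a nonzero real linear functional. Since $X_h(\bar\lambda)=-X_h(\lambda)^*$, this functional can be written as
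\[
\sum\Res\tr(YX_h),
\]
where $Y\ne0$ is a rational function of $\lambda$ which is $su(2)$-valued on $\R$, vanishes at $\infty$, and has poles of order at most two at $\lambda_0,\bar\lambda_0$ and no others.

Let $Y(x,\cdot)$ be the sum of the principal parts of $M(x)YM(x)^{-1}$. It is $su(2)$-valued on $\R$, and $Y(x,\lambda)=Y_\infty(x)/\lambda+O(\lambda^{-2})$. By assumption $\int_0^1\tr(Y_\infty H)\,dx=0$ for all $h\in E$, so $Y_\infty(x)$ is diagonal. The rational function $Y'-[\lambda J+U,Y]$ has no poles and tends to $-[J,Y_\infty]=0$ at infinity. Hence it vanishes.

Multiplying by a real polynomial, we obtain a nonzero polynomial solution $W$ of \eqref{lax} with coefficients in $su(2)$. Its determinant, and hence its degree $d$, is independent of $x$. Its leading coefficient commutes with $J$ and has constant determinant, so it is a constant real multiple of $J$. After rescaling, $W\in\WW_d$. Thus $\varphi\in\mathcal X$.
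\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\lambda$ is a multiple periodic or Dirichlet eigenvalue, the jet at $\lambda$ satisfies one of the following conditions.
\[
\begin{array}{l|l|c}
\text{range of }\lambda&\text{condition}&\text{real codimension}\\ \hline
\R&\grave M=\pm I&3\\
\R&\chi_D=\dot\chi_D=0&4\\
\C\setminus\R&\grave M=\pm I&6\\
\C\setminus\R&\grave M\ne\pm I,\ \Delta=\pm2,\ \dot\Delta=0&4\\
\C\setminus\R&\chi_D=\dot\chi_D=0&4
\end{array}
\]
Each condition defines a submanifold of the stated codimension. To see this, note that the trace is a submersion on $SL_2(\C)\setminus\{\pm I\}$. Further, $\chi_D=\tr(A\grave M)$ with $A$ of rank one, so $\chi_D$ is a submersion on $SL_2(\C)$. On $SU(2)$ one has $\chi_D=-\im\grave m_1+i\re\grave m_2$, for which $0$ is a regular value. Finally, the tangent map of a submersion is a submersion.

Fix a line of the table. Let $\mathcal Z$ be the set of pairs $(\lambda,\varphi)$ which satisfy the condition and at which the map of Lemma \ref{subm} is a submersion. It is a second countable smooth Banach manifold, and its projection to $E$ is a Fredholm map of index at most $-2$. Therefore
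\[
\mathcal Z\times(\R\setminus\{0\})\to E,\qquad(\lambda,\varphi,t)\mapsto(\varphi-\zeta)/t,
\]
is a smooth Fredholm map of negative index. By Smale's version of Sard's theorem \cite{Sm}, the image of such a map is meager. The set $\{(\varphi-\zeta)/t\,|\,\varphi\in\mathcal X,\ t\ne0\}$ is $\sigma$-compact, hence meager as well. By Lemma \ref{subm}, every $\xi$ outside these finitely many meager sets has the asserted property.

Now approximate a given path by a polygon with vertices $\zeta_0,\dots,\zeta_k$, $k\ge2$, and the same end points. Move $\zeta_1,\dots,\zeta_{k-1}$ slightly, one after the other, so that $\zeta_l-\zeta_{l-1}$ lies in the residual set belonging to $\zeta_{l-1}$. At the last step require in addition that $\zeta_{k-1}-\zeta_k$ lies in the residual set belonging to $\zeta_k$. This proves the remaining statements.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

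Let $\Delta$ satisfy (F1) and put $\Gamma=\Delta^{-1}(\Lambda)$. Outside a large disk, $\Gamma$ consists of the curves $\re\theta=n\pi$. So for each $n\in\Z$ the graph $\Gamma$ has an upper end $e_n$ and a lower end $\bar e_n$, along which $(-1)^n\Delta\to+\infty$. By the maximum principle $\Gamma$ has no cycles, and from each of its points one reaches an end by increasing $|\Delta|$.

From now on $R\ge1$ is odd and $d=2R+1$. Let $\FF_R$ be the set of functions that satisfy (F1) and
\begin{itemize}
\item[(F2)] for each $|n|>R$, the ends $e_n$ and $\bar e_n$ belong to a component of $\Gamma$ which contains exactly one critical point of $\Delta$, and this point is a real double zero of $\Delta^2-4$. There are no other real points in $\Gamma$.
\end{itemize}
We call these critical points \emph{outer} and all others \emph{inner}. The argument principle on the curves $|\theta|=(k+\frac12)\pi$ shows that there are $d$ inner critical points and $2d$ non-real zeros of $\Delta^2-4$. Let $Q_\Delta$ and $P_\Delta$ be the monic polynomials with these roots.

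We give $\FF_R$ the topology of locally uniform convergence. A critical point is inner iff it is non-real or $|\Delta|<2$ there. Hence $P_\Delta$ and $Q_\Delta$ are continuous in $\Delta$. So is $\theta$ near infinity, because $\dot\theta^2=\dot\Delta^2/(4-\Delta^2)=Q_\Delta^2/P_\Delta$. Define
\begin{align*}
\FF_R^\circ&=\{\Delta\in\FF_R\,|\,P_\Delta\text{ has simple roots}\},\\
\CC_R&=\{\Delta\in\FF_R\,|\,\text{no inner critical value lies in }\Lambda\}\subseteq\FF_R^\circ,\\
\GG_R&=\{\varphi\in iL^2_r\,|\,\Delta(\cdot,\varphi)\in\FF_R^\circ\}\subseteq\Sp .
\end{align*}
For $\Delta\in\CC_R$, the components of $\Gamma$ with ends $e_n$, $|n|\le R$, form an arc system for the roots of $P_\Delta$ in the upper half plane. So each path in $\FF_R^\circ$ with end points in $\CC_R$ has a braid in $\Br_R$, again denoted by $\beta$. It is trivial for paths in $\CC_R$. Let $G_R\subseteq\Br_R$ be generated by the $a_{ij}$ with $|i|,|j|\le R$ and $i\equiv j\pmod2$.

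The proof of Theorem \ref{thm2} rests on three propositions.

\begin{pr}\label{approx}
Let $K\subseteq\TT\cap iH^1_r$ be compact in $iH^1_r$. For all large odd $R$ there are continuous maps $K\to\GG_R$, which converge to the inclusion $K\to iL^2_r$ uniformly as $R\to\infty$.
\end{pr}

\begin{pr}\label{bundle}
The map $\GG_R\to\FF_R^\circ$, $\varphi\mapsto\Delta(\cdot,\varphi)$, is a locally trivial fiber bundle.
\end{pr}

\begin{pr}\label{base}
The set $\CC_R$ is simply connected. For a base point in $\CC_R$, the homomorphism $\beta:\pi_1(\FF_R^\circ)\to\Br_R$ is injective with image $G_R$.
\end{pr}

\begin{proof}[Proof of Theorem \ref{thm2}]
The set $\Sp$ is open, and the truncations of the Fourier series converge uniformly on compact subsets of $iH^N_r$. Hence the inclusion $\Sp\cap iH^N_r\to\Sp$ induces an isomorphism on $\pi_1$, and we may assume $N=0$. Any point of the ball $\BB$ can serve as base point.

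If $\varphi_0\in\GG_R\cap\BB$, its discriminant $\Delta_0$ has only real critical points and so lies in $\CC_R$. By \eqref{strip} the $n$-th arc of $\Delta_0$ stays in the strip $|\re\lambda-n\pi|<\pi/2$. Along a path in $\GG_R$ the real eigenvalues stay on $\R$ and keep their order, so they do not contribute to the braid. Thus the two definitions of $\beta$ agree for paths in $\GG_R$ with end points in $\BB$. Furthermore, as $\Delta$ determines $\|\varphi\|$,
\begin{equation}\label{fiber}
\text{the whole fiber of }\GG_R\to\FF_R^\circ\text{ through }\varphi_0\text{ lies in }\BB .
\end{equation}

By Theorem \ref{thm1} with $N=1$ and Proposition \ref{approx}, any class in $\pi_1(\Sp)$ is represented by a loop $\gamma$ in some $\GG_R$, based at a point $\varphi_0\in\BB$. By Proposition \ref{base}, $\beta(\gamma)\in G_R$. If $\beta(\gamma)=1$, then the projection of $\gamma$ is contractible in $\FF_R^\circ$. By Proposition \ref{bundle}, $\gamma$ is then homotopic to a loop in the fiber through $\varphi_0$. By \eqref{fiber} this loop is contractible in $\BB$. Hence $\beta$ is injective.

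Conversely let $g\in G$. Applying Proposition \ref{approx} to one point of $\TT\cap iH^1_r\cap\BB$, we find $R$ with $g\in G_R$ and a potential $\varphi_0\in\GG_R\cap\BB$. Choose a loop in $\FF_R^\circ$ at $\Delta_0$ with braid $g$ and lift it to a path starting at $\varphi_0$. By \eqref{fiber} the lift ends in $\BB$, where we close it up. The resulting loop has braid $g$.

Finally, the presentation of $G=\bigcup_RG_R$ follows from Theorem \ref{pres} in Appendix A.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{rel2} all generators with even indices are conjugate in $G$, and so are all those with odd indices. The relations preserve the exponent sum in each of the two classes. So the abelianization of $G$ is $\Z^2$. The second claim follows from Theorems \ref{thm1} and \ref{thm2}. A continuously chosen eigenvalue which lies in $D_n$ at a base point in $\BB$ would lie in $D_{n+2}$ after a loop with braid $a_{n,n+2}$. This gives the third claim.
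\end{proof}

We now prove the three propositions.

\begin{proof}[Proof of Proposition \ref{approx}]
Put $s=(\grave m_4-\grave m_1)/2i$. By (A1), on a neighborhood of $K$ in $L^2_c$ and for $|n|$ larger than some $R_0$, the function $s$ has exactly one zero $\nu_n$ in $D_n$. It is analytic in $\varphi$, and real for $\varphi\in iL^2_r$. We take $R_0$ so large that the Counting Lemma and \eqref{strip} apply as well. Let
\[
z_n=(-1)^n\grave m_2(\nu_n),\qquad Z=(z_n)_{|n|>R_0}.
\]
By (A3), $Z$ is an analytic map into $\ell^2$. For $\varphi\in iL^2_r$, $z_n=0$ iff $V(\nu_n)=0$, and this holds iff the two periodic eigenvalues in $D_n$ are real. Otherwise they are simple and complex conjugate.

On $K$, (A2) and Cauchy's estimate show that $\nu_n-n\pi$, $\dot s(\nu_n)-(-1)^n$, and $\partial_\lambda\grave m_2(\nu_n)$ are $O(1/|n|)$. By \eqref{var}, at $\lambda=\nu_n$,
\[
d_\varphi\grave M(h)=(-1)^n\int_0^1e^{-n\pi xJ}He^{n\pi xJ}dx+O(\|h\|/|n|).
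\]
The integral is off-diagonal. Hence $d_\varphi\nu_n(h)=O(\|h\|/|n|)$ and
\[
d_\varphi z_n(h)=h_n+O(\|h\|/|n|),\qquad h_n=\int_0^1h(x)e^{2\pi inx}dx,
\]
where $h$ is identified with a scalar function as in Section \ref{s2}. Let $Fh=(h_n)_{|n|>R_0}$. After increasing $R_0$ we have $\|d_\varphi Z-F\|\le1/4$ on $K$. Therefore $\|d_\varphi Z-F\|\le1/2$ on a $\delta$-neighborhood of $K$ in $iL^2_r$.

The map $F$ is an isometry from $E_0=\{h\,|\,h_n=0\text{ for }|n|\le R_0\}$ onto $\ell^2$. For $R>R_0$ let $Z^R$ be obtained from $Z$ by replacing the entries with $|n|>R$ by zero. As $Z(K)$ is compact, $Z^R\to Z$ uniformly on $K$. So for large $R$ and all $\varphi\in K$ the map
\[
h\mapsto h-F^{-1}\big(Z(\varphi+h)-Z^R(\varphi)\big)
\]
is a contraction of the closed ball of radius $\delta/2$ in $E_0$. Its fixed point $h(\varphi)$ is continuous in $\varphi$ and satisfies
\[
Z(\varphi+h(\varphi))=Z^R(\varphi),\qquad \|h(\varphi)\|\le2\|Z(\varphi)-Z^R(\varphi)\| .
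\]

Consider $\varphi+h(\varphi)$. For large $R$ its eigenvalues in $B_{R_0}$ are simple, since $K\subseteq\TT$ is compact. Those in $D_n$ are simple for $R_0<|n|\le R$, and real and double for $|n|>R$. Lemma \ref{fg}(i) gives (F1). For $|n|>R$ the strip $|\re\lambda-n\pi|<\pi/2$ contains only the ends $e_n,\bar e_n$, and by \eqref{strip} the component of $\Gamma$ through $\nu_n$ stays in this strip. Two arcs of increasing $|\Delta|$ leave $\nu_n$, and any further critical point in the component would produce a third end. So (F2) holds and $\varphi+h(\varphi)\in\GG_R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bundle}]
Let $\mathcal P$ be the open set of real monic polynomials of degree $2d$ with simple non-real roots. In coordinates on $su(2)$ one has $\det W=w_1^2+w_2^2+w_3^2$, where $w_1$ is monic of degree $d$ and $\deg w_2,\deg w_3<d$.

If $\det W\in\mathcal P$, the $w_k$ have no common complex root. Any real polynomial of degree $<2d$ is then congruent modulo $w_1$ to $u_2w_2+u_3w_3$ with real $u_2,u_3$ of degree $<d$. So it equals $\sum u_kw_k$ with all $\deg u_k<d$. Thus $\det$ is a proper submersion over $\mathcal P$. It is onto: take $w_3=0$ and let $w_1+iw_2$ have the roots in the upper half plane. By Ehresmann's theorem it is a fiber bundle.

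Consider its pull-back $\{(\Delta,W)\,|\,\Delta\in\FF_R^\circ,\ \det W=P_\Delta\}$. By Lemma \ref{fg}, $(\Delta,W)\mapsto\varphi_W$ is a continuous bijection of the pull-back onto $\GG_R$ that commutes with the projections to $\FF_R^\circ$. As the projection of the pull-back is proper, this bijection is a homeomorphism.
\end{proof}

For Proposition \ref{base} we construct charts of $\FF_R$.

\medskip
\noindent{\it Model discriminants:} Let $\sigma$ be admissible. In the upper half of the strip $|\re\lambda|<(R+1)\pi$ draw disjoint stars, one for each block $b$, whose legs eventually follow the lines $\re\lambda=n\pi$, $n\in b$. Add their mirror images. For large $y$ define a map to be $2\cos\lambda$ outside the open rectangle $|\re\lambda|<(R+1)\pi$, $|\im\lambda|<y$. Extend it symmetrically to the stars so that the $n$-th leg is mapped homeomorphically onto $(-1)^n[2,\infty)$.

The stars cut the rectangle into disks. Along the boundary of each disk, even and odd stars alternate, where the vertical sides of the rectangle count as even stars. Hence this boundary covers the boundary of the slit ellipse $\{2\cos\lambda\,|\,|\im\lambda|<y\}\setminus\Lambda$. Extend the map symmetrically to each disk by coning, with the cone point mapped to $0$.

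We obtain a branched covering which commutes with conjugation. Pull back the complex structure, which is unchanged outside the rectangle, and uniformize by a coordinate of the form $\lambda+O(1/\lambda)$. The result is a function $\Delta_\sigma\in\FF_R$. Its inner critical points $c$ have values $v_c\in\{0,\pm2\}$ and local degrees $k_c\ge2$. Those with $v_c=\pm2$ are the centers of the stars with $|b|\ge2$, and $k_c=|b|$ for them. Exactly one inner critical point is real. It has $v_c=0$ and is a local minimum on $\R$.

\medskip
\noindent{\it Charts:} For $0<r<1$ let $K_0=\{4u/(1+u^2)\,|\,|u|\le r\}$. These Jordan domains are star-shaped about $0$ and exhaust $\C\setminus\Lambda$. Let $K_{\pm2}$ be the closed $\varepsilon$-neighborhoods of $\pm[2,T]$, with $\varepsilon$ so small that the three sets are disjoint. Put $K=K_{-2}\cup K_0\cup K_2$.

Let $\VV_\sigma(K)$ be the set of $\Delta\in\FF_R$ such that the inner critical values lie in the interior of $K$, and the components of $\Delta^{-1}(\Lambda\cup K_2\cup K_{-2})$ group the ends in the same way as they do for $\Delta_\sigma$. These sets are open. They cover $\FF_R$. Indeed, given $\Delta$, let $\sigma$ be the partition of the ends $e_n$, $|n|\le R$, by the components of $\Gamma$, and take $r$ close to $1$, $T$ large, and $\varepsilon$ small.

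Let $c$ run through the inner critical points of $\Delta_\sigma$ with $\im c\ge0$. Let $\mathcal P_c$ be the set of polynomials $p=z^{k_c}+O(z^{k_c-2})$, real if $c$ is real, such that all critical values of $v_c+p$ lie in the interior of $K_{v_c}$.

\begin{Lm}\label{chart}
There is a homeomorphism $\mathbf p\mapsto\Delta_{\mathbf p}$ of $\prod_c\mathcal P_c$ onto $\VV_\sigma(K)$ which sends $(z^{k_c})_c$ to $\Delta_\sigma$. The function $\Delta_{\mathbf p}$ is obtained from $\Delta_\sigma$ by inserting $v_c+p_c$ at $c$ and its mirror image at $\bar c$.
\end{Lm}

\begin{proof}
On a neighborhood of the component of $\Delta_\sigma^{-1}(K_{v_c})$ containing $c$, fix a coordinate $z$, real if $c$ is real, with $\Delta_\sigma=v_c+z^{k_c}$. For $p\in\mathcal P_c$ the branch of $p^{1/k_c}$ that is tangent to the identity at infinity maps $\{v_c+p\notin K_{v_c}\}$ conformally onto $\{v_c+z^{k_c}\notin K_{v_c}\}$. Use it to replace the component by the disk $\{v_c+p\in K_{v_c}\}$, on which the function is $v_c+p$. Do the same symmetrically at $\bar c$, and uniformize with the normalization $\lambda+O(1/\lambda)$. This defines $\Delta_{\mathbf p}$. The components in (F2) are untouched, and the disks inserted over $K_{\pm2}$ are disjoint from their mirror images. So $\Delta_{\mathbf p}\in\VV_\sigma(K)$.

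Conversely let $\Delta\in\VV_\sigma(K)$. By (F1) it has no finite asymptotic values, so it is an unbranched covering over $\C\setminus K$. Label the sheets by the ends. The monodromy around $\infty$ is that of the cosine. The monodromy around $K_{\pm2}$ permutes the ends in each component of $\Delta^{-1}(K_{\pm2}\cup\pm[2,\infty))$ according to their cyclic order in the plane. The three corresponding loops generate $\pi_1(\C\setminus K)$. Hence there is a unique isomorphism with the covering defined by $\Delta_\sigma$ that preserves $\theta$ near infinity. By uniqueness it commutes with conjugation.

The components of $\Delta^{-1}(K)$ are disks. The isomorphism extends over those of degree one and over those containing an outer critical point, where both functions are $\pm2+z^2$ in a suitable coordinate. Each remaining disk corresponds to some $c$ or $\bar c$ and has the coordinate $z$ along its boundary. Glue it to the exterior $\{v_c+z^{k_c}\notin K_{v_c}\}$ in the $z$-plane and uniformize by $z+O(1/z)$. Then $\Delta$ becomes $v_c+p_c$ with $p_c\in\mathcal P_c$. The two constructions are inverse to each other.

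If $\mathbf p'$ is close to $\mathbf p$, replace $p_c$ in the inserted disk by $p_c+\eta(p_c'-p_c)$. Here $\eta$ is a cutoff function which vanishes near the boundary and equals one outside a collar free of critical points. This turns $\Delta_{\mathbf p}$ into a quasiregular map whose normalized straightening is $\Delta_{\mathbf p'}$. Its complex dilatation is $O(|\mathbf p'-\mathbf p|)$ and has support in a fixed compact set. The normalized solution of the Beltrami equation depends continuously on the dilatation \cite{AB}. So $\Delta_{\mathbf p}$ and the embeddings of the inserted disks are continuous in $\mathbf p$.

Finally, the inner critical values depend continuously on $\Delta$, and monic centered polynomials with bounded critical values form a bounded set. So the continuous bijection $\mathbf p\mapsto\Delta_{\mathbf p}$ is proper, hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
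{\it Step 1: the set $\CC_R$.} The scaling $p\mapsto t^kp(z/t)$, $0<t\le1$, multiplies the critical values of a polynomial of degree $k$ by $t^k$ and extends to $t=0$ with value $z^k$. As $K_v$ is star-shaped about $v$, each $\VV_\sigma(K)$ is contractible. If $\sigma$ is the partition into singletons, then $\VV_\sigma(K)\subseteq\CC_R$, and every compact subset of $\CC_R$ lies in such a chart. Hence $\CC_R$ is path connected and simply connected. We use it as base point.

For general $\sigma$, the set $\VV_\sigma(K)\cap\CC_R$ is defined by the condition that, for $v_c=\pm2$, the critical values of $v_c+p_c$ avoid $\Lambda$. It is dense in $\VV_\sigma(K)$, as one may add small imaginary constants to these $p_c$. It is path connected, by the same scaling centered at $\pm(2-\varepsilon/2)$, about which $K_{\pm2}\setminus\Lambda$ is star-shaped.

\smallskip
{\it Step 2: loops in a chart.} The set $\VV_\sigma^\circ(K)=\VV_\sigma(K)\cap\FF_R^\circ$ is defined by the condition that the $p_c$ with $v_c=\pm2$ have simple roots. By scaling, it is path connected and its fundamental group is the product of the braid groups of the roots of these polynomials. Moreover, each class is represented by loops arbitrarily close to $\Delta_\sigma$. For such loops the roots of $P_\Delta$ in the upper half plane move, as the roots of the $p_c$ do, in small disks around the centers of the stars, and the arcs at the base point run along the stars. Therefore
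\[
\beta:\pi_1(\VV_\sigma^\circ(K))\to\Br_\sigma
\]
is an isomorphism. Its inverse followed by the inclusion is a homomorphism
\[
\iota_\sigma:\Br_\sigma\to\pi_1(\FF_R^\circ),\qquad\beta\circ\iota_\sigma={\rm id}.
\]
It does not depend on $K$, since each $\VV_\sigma(K)$ is a neighborhood of $\Delta_\sigma$.

The images of the $\iota_\sigma$ generate $\pi_1(\FF_R^\circ)$. Indeed, subdivide a loop into paths each of which lies in one chart. By density, the subdivision points can be moved into $\CC_R$. Each piece can then be closed up within the path connected set $\VV_\sigma(K)\cap\CC_R$ of its chart.

\smallskip
{\it Step 3: compatibility.} Let $\sigma_{ij}$ be the partition whose only block with more than one element is $\{i,j\}$. We claim that
\begin{equation}\label{compat}
\iota_\sigma(a_{ij})=\iota_{\sigma_{ij}}(a_{ij})\qquad\text{if $i,j$ lie in a block $b$ of $\sigma$.}
\end{equation}
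Assume that $b$ is even, the odd case being the same up to signs. Let $c$ be the center of its star and $k=|b|$. The $k$ ends of $p_c^{-1}([0,\infty))$ correspond, in cyclic order, to the elements of $b$.

For $0<l<k$ the polynomial $z^l(z-1)^{k-l}$ has exactly one nonzero critical value $w$, attained at a simple critical point. The two arcs that leave this point over $w[1,\infty)$ separate $0$ from $1$. By the argument principle their ends are $l$ steps apart. Let $p_c$ be the polynomial
\[
\kappa\big(z^l(z-1)^{k-l}/w-1\big),\qquad\kappa>0\text{ small},
\]
made monic and centered by an affine change of variable. There are $k$ such changes, and they permute the ends cyclically. So we can arrange that the two ends are $i$ and $j$. Choose the other polynomials so that they produce no critical value in $\Lambda$.

The resulting function $\Delta_{\mathbf p}$ lies in $\VV_\sigma(K)\cap\VV_{\sigma_{ij}}(K')$ for some $K'$. In the second chart, its polynomial for the block $\{i,j\}$ is $z^2$. Replace this by $z^2+\tau$, where $\tau$ runs counterclockwise around a small circle starting at $\tau<0$. This is a loop in $\FF_R^\circ$, based in $\CC_R$, which lies in both charts and has braid $a_{ij}$. This proves \eqref{compat}.

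\smallskip
{\it Step 4: conclusion.} Let $\hat G_R$ be the abstract group with generators $A_{ij}$, where $-R\le i<j\le R$ and $i\equiv j\pmod2$, and with the relations \eqref{rel1}, \eqref{rel2}. Each of these relations involves only generators of a single $\Br_\sigma$. By \eqref{compat} and Step 2, $A_{ij}\mapsto\iota_{\sigma_{ij}}(a_{ij})$ defines an epimorphism $\iota:\hat G_R\to\pi_1(\FF_R^\circ)$. The composition $\beta\circ\iota$ sends $A_{ij}$ to $a_{ij}$. It has image $G_R$ and is injective by Theorem \ref{pres}. So $\iota$ is an isomorphism, and $\beta$ is injective with image $G_R$.
\end{proof}

\section{Appendix A: A presentation of $G_R$}

Let $\hat G_R$ be the abstract group defined in Step 4 above.

\begin{thm}\label{pres}
The homomorphism $\hat G_R\to\Br_R$, $A_{ij}\mapsto a_{ij}$, is injective.
\end{thm}

\begin{proof}
By the presentation of $\Br_\sigma$ recalled in Section \ref{s2}, for each admissible $\sigma$ there is a homomorphism $\kappa_\sigma:\Br_\sigma\to\hat G_R$ with $a_{ij}\mapsto A_{ij}$. If $\sigma'$ refines $\sigma$, then $\kappa_\sigma$ restricts to $\kappa_{\sigma'}$.

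\smallskip
{\it Step 1: a cocycle.} Compactify the plane to a closed disk $D$, so that the ends $e_n$, $|n|\le R$, become boundary points, and fix a configuration of $2R+1$ punctures. Call a finite family of arc systems \emph{compatible} if no arc of even index meets an arc of odd index, end points included.

The connected components of the union of such a family define an admissible partition $\sigma$ of the indices. Take thin disjoint neighborhoods of the components and fill in the complementary regions which do not meet $\partial D$. As every component meets $\partial D$, we get disjoint disks, one for each block. They contain the arcs of that block from all systems of the family. Hence $[m,m']\in\Br_\sigma$ for any two members $m,m'$.

For a compatible pair put $\langle m,m'\rangle=\kappa_\sigma([m,m'])\in\hat G_R$. The value is unchanged if $\sigma$ is replaced by a coarser admissible partition. Therefore
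\begin{equation}\label{cocycle}
\langle m,m'\rangle\langle m',m''\rangle=\langle m,m''\rangle\qquad\text{for compatible triples.}
\end{equation}

\smallskip
{\it Step 2: a contractible space of maps.} Let $\Sigma$ be $D$ with small round holes of equal size cut out around the punctures. Let $Y$ be the wedge of two circles $Y_0,Y_1$, and let $y_\nu\in Y_\nu$ be the point opposite to the vertex. Fix an arc system $m_0$ and choose thin disjoint neighborhoods of its arcs together with their holes. Define $f_0:\Sigma\to Y$ as follows. The $n$-th neighborhood is mapped to $Y_\nu$, $\nu\equiv n\pmod 2$, so that the preimage of $y_\nu$ is the arc and the boundary of the hole runs once positively around $Y_\nu$ at constant speed. The rest of $\Sigma$ is mapped to the vertex.

Let $\mathcal M$ be the space of continuous maps $\Sigma\to Y$ which agree with $f_0$ on $\partial D$, agree with $f_0$ up to a rotation on the boundary of each hole, and induce the same homomorphism on $\pi_1$ as $f_0$, for a base point on $\partial D$.

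The space $\mathcal M$ is contractible. To see this, lift $f\in\mathcal M$ and $f_0$ to equivariant maps of the universal covers that agree at the base point. The cover of $Y$ is a tree, so we can interpolate along geodesics. Over $\partial D$ the two lifts coincide. Over the boundary of a hole they parametrize the axis of the same deck transformation and differ by a shift. So the interpolation descends to a contraction of $\mathcal M$.

Call $f\in\mathcal M$ \emph{regular} if it is smooth near $f^{-1}(\{y_0,y_1\})$ and has $y_0,y_1$ as regular values. Regular maps are dense. For such a map $f^{-1}(\{y_0,y_1\})$ is a co-oriented $1$-manifold. Its boundary consists of the points $e_n$ and of one point on each hole. As $f$ runs positively along $\partial D$ and around the holes, each non-closed component joins some $e_n$ to a hole. Discard the closed components and extend the others radially to the punctures. This gives an arc system $m(f)$. If finitely many regular maps are pairwise at uniform distance less than the distance from $y_0$ to $y_1$, their arc systems are compatible.

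\smallskip
{\it Step 3: conclusion.} Let $g_1\cdots g_k$ be a word in the $A_{ij}^{\pm1}$ whose image in $\Br_R$ is trivial. Define $m_l=\phi_l(m_{l-1})$ and $f_l=f_{l-1}\circ\phi_l^{-1}$, where $\phi_l$ is the half twist for which $[m_{l-1},m_l]$ is the image of $g_l$. We take $\phi_l$ to interchange two holes isometrically and to be supported in a disk $N_l$ which contains the neighborhoods of the two arcs of $m_{l-1}$ concerned and misses the others.

On $N_l\cap\Sigma$ the maps $f_{l-1}$ and $f_l$ take values in the same circle. They agree on $\partial N_l$ and have the same degrees around the holes. Their quotient therefore has a logarithm vanishing on $\partial N_l$. So they are joined by a path in $\mathcal M$ that changes the map only on $N_l$ and keeps its values there in that circle.

The diffeomorphism $\phi_k\cdots\phi_1$ represents the trivial braid. Hence it is isotopic to the identity through diffeomorphisms that fix $\partial D$ and rotate the holes. This yields a path of regular maps from $f_k$ to $f_0$ whose arc systems are all isotopic.

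Together these paths form a loop, which bounds a disk in $\mathcal M$. Triangulate this disk finely, with the $f_l$ among the vertices. Replace the non-regular maps at the vertices by nearby regular ones, changing them only inside $N_l$ on the $l$-th path. The three arc systems of each triangle are then compatible. By \eqref{cocycle}, the product of the elements $\langle m,m'\rangle$ over the boundary edges is $1$.

On the $l$-th path all arc systems together form a compatible family, so this path contributes $\langle m_{l-1},m_l\rangle=g_l$. On the last path $[m,m']=1$ for each edge, so it contributes $1$. Hence $g_1\cdots g_k=1$ in $\hat G_R$.
\end{proof}

\section{Appendix B: An example}

For the constant potential $q\equiv a$ one has $\Delta=2\cos\sqrt{\lambda^2+|a|^2}$, see \cite{KLT}. Let $\pi<|a|<2\pi$. Then $\Delta\in\FF_1$, with outer critical points $\pm\sqrt{n^2\pi^2-|a|^2}$, $n\ge2$. The inner critical points are $0$, with value $2\cos|a|\in(-2,2)$, and $\pm i\sqrt{|a|^2-\pi^2}$, with value $-2$.

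The double eigenvalue $i\sqrt{|a|^2-\pi^2}$ is joined in $\Gamma$ to the ends $e_{-1}$ and $e_1$, and it lies below the simple eigenvalue $i|a|$. So the associated partition is $\sigma=\{\{-1,1\},\{0\}\}$, and for $|a|=3\pi/2$ the function $\Delta$ is the model $\Delta_\sigma$. By Proposition \ref{base}, $\pi_1(\FF_1^\circ)\cong\Z$. It is generated by a small loop around $\Delta$, along which the two eigenvalues that emerge from the double one are interchanged by the half twist $a_{-1,1}$.

\begin{thebibliography}{99}
\bibitem{AB} L. Ahlfors, L. Bers, {\em Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.
\bibitem{BKL} J. Birman, K. H. Ko, S. J. Lee, {\em A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. 139 (1998), 322--353.
\bibitem{DM} P. Djakov, B. Mityagin, {\em Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators}, Russian Math. Surveys 61 (2006), 663--766.
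\bibitem{DMc} M. Dougherty, J. McCammond, {\em Geometric combinatorics of polynomials II: polynomials and cell structures}, arXiv:2410.03047.
\bibitem{GK} B. Gr\'ebert, T. Kappeler, {\em The defocusing NLS equation and its normal form}, EMS, 2014.
\bibitem{GS} P. G. Grinevich, M. U. Schmidt, {\em Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations}, Physica D 87 (1995), 73--98.
\bibitem{KLT} T. Kappeler, P. Lohrmann, P. Topalov, {\em Generic non-selfadjoint Zakharov-Shabat operators}, Math. Ann. 359 (2014), 427--470.
\bibitem{KT} T. Kappeler, P. Topalov, {\em Arnold-Liouville theorem for integrable PDEs: a case study of the focusing NLS equation}, arXiv:2002.11638.
\bibitem{KK} S. Klein, M. Kilian, {\em On closed finite gap curves in spaceforms II}, arXiv:1901.03242.
\bibitem{MO} V. A. Marchenko, I. V. Ostrovskii, {\em A characterization of the spectrum of the Hill operator}, Mat. Sb. 97 (1975), 540--606.
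\bibitem{NW} J. von Neumann, E. Wigner, {\em \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen}, Phys. Z. 30 (1929), 467--470.
\bibitem{NV} A. Nordskova, M. Van den Bergh, {\em Subgroups of braid groups generated by Birman-Ko-Lee generators}, arXiv:2410.13544.
\bibitem{Pr} E. Previato, {\em Hyperelliptic quasi-periodic and soliton solutions of the nonlinear Schr\"odinger equation}, Duke Math. J. 52 (1985), 329--377.
\bibitem{Sm} S. Smale, {\em An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\end{thebibliography}

\end{document}
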